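\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\co}{{\tt cost}}
\newcommand{\vc}{{\tt vc}}
\newcommand{\out}{{\tt out}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\HH}{{\cal H}}
\newcommand{\TT}{{\cal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Small subsidies enforce efficient approximate equilibria\\ in all undirected network design games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a network design game, each user connects two nodes of a graph by a path, and the cost of every link is split equally among its users. Selfish users may reject a cheap network. If the users span the graph and have a common destination, a central authority can make them accept an optimal network by paying a $1/e$ fraction of its cost. For arbitrary source-destination pairs, the best known guarantee on the cost of a stable network grows with the number of users.

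We show that arbitrarily small subsidies remove this dependence in every undirected graph, provided that users ignore arbitrarily small relative gains. For all $\epsilon,\delta>0$, we compute in polynomial time subsidies of cost at most $\epsilon\cdot\OPT$ and a design of cost $O(\log\frac1\epsilon+\log\log\frac1\delta)\cdot\OPT$ in which every user is within a factor $1+\delta$ of her best response. No such result holds in directed graphs. The proof rests on a new structural theorem: after contracting edges of small total weight, any subgraph of any weighted graph has constant stretch.
\end{abstract}

\section{Introduction}
A designer who has to connect given pairs of nodes at low cost faces the {\sc Steiner Forest} problem, for which good approximation algorithms are available. Her task is harder when the pairs belong to selfish users who share the cost of the links. Any user who finds a cheaper path will take it. This raises the shares of the users she leaves behind, who may then move as well, and the network on which everyone finally agrees can be much more expensive than the one proposed. The {\em price of stability} measures the part of this loss that no designer can avoid.

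Augustine, Caragiannis, Fanelli, and Kalaitzis \cite{ACFK} proposed to reduce the loss by subsidizing links. They proved that, in broadcast games, a $1/e$ fraction of the weight of a minimum spanning tree suffices to make the tree an equilibrium. They asked what can be computed with an arbitrarily small constant fraction, and what can be done in more general games. With arbitrary pairs, the structure used in their proof disappears. There is no root, equilibria may contain cycles, and users may build new links through nodes that the optimal design never visits.

\medskip\noindent{\bf Problem statement.} We study the {\sc Stable Network Design} problem of \cite{ACFK} on arbitrary undirected graphs with arbitrary source-destination pairs. The budget is an $\epsilon$ fraction of the optimal cost $\OPT$. The designer must produce subsidies and a design in which no user can reduce her cost by more than a factor $1+\delta$. We ask whether the cost of the design can be bounded by a multiple of $\OPT$ that does not depend on the size of the game, and whether such a design can be found efficiently.

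\medskip\noindent{\bf Related work.} Anshelevich et al.\ \cite{ADK} introduced these games. Using the potential of Rosenthal \cite{R73}, they bounded the price of stability with $n$ players by the harmonic number $\HH_n$, which is tight in directed graphs. In undirected graphs, constant bounds are known for broadcast games \cite{BFM} and for multicast games on quasi-bipartite graphs \cite{FHP}. Mamageishvili \cite{M26} recently proved bounds of $O(\log\log n)$ for multicast games and $O((\log\log n)^2)$ for arbitrary pairs. These bounds concern global minimizers of the potential and do not come with an algorithm. Computing an exact equilibrium is PLS-complete \cite{S10}, even in undirected graphs \cite{BFMM}. Approximate equilibria were studied by Albers and Lenzner \cite{AL}, who showed that an optimal design may be only an $\HH_n$-approximate equilibrium even with a common destination. To our knowledge, the literature contains no cost bound independent of $n$ for the problem above.

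Our structural theorem is related to light spanners. Graphs of large girth show that spanners of constant stretch can be polynomially heavier than a minimum spanning tree \cite{ADD}; contraction is what lets us avoid this bound. From this area we borrow the ideas of charging the edges of each scale to a decrease in the size of a hierarchy of clusters, and of treating clusters of high degree separately \cite{CW,BLW,LS}. Azzam and Schul \cite{AS} proved that a connected set in $\mathbb{R}^d$ lies in a set of comparable length and bounded stretch, with constants that depend on $d$. As in their setting, the shortcuts we add create new points, which need shortcuts in turn.

\medskip\noindent{\bf Overview of results and roadmap.} Our main result (Theorem \ref{thm:main}) answers both questions positively. Subsidies of cost $\epsilon\cdot\OPT$ enforce a $(1+\delta)$-equilibrium of cost $O(\log\frac1\epsilon+\log\log\frac1\delta)\cdot\OPT$, and both can be computed in time polynomial in the input size, $1/\epsilon$, and $1/\delta$. The stability guarantee holds for each individual player. We do not obtain exact equilibria.

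The main tool is presented in Section \ref{sec:complete}. Given any set of edges $B$, we can make edges of weight $\eta\cdot w(B)$ free so that outside edges can always be replaced with a detour only $\eta^{-O(1)}$ times longer. This remains true if $B$ is disconnected and is revealed one edge at a time. In Section \ref{sec:main}, we apply it to the set of crowded edges. It allows us to separate the choices that players make on crowded edges from those they make elsewhere, and the latter are governed by a bounded potential.

In Section \ref{sec:near}, we show that the same budget also enforces a design whose cost is within a factor $1+\epsilon$ of any given one, if players tolerate a larger constant factor. We also show that the optimum itself may need almost full subsidies, and that our main result fails in directed graphs. Definitions are given in Section \ref{sec:prelim} and open problems in Section \ref{sec:open}.

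\section{Definitions and notation}\label{sec:prelim}
A {\em network design game} is given by an undirected graph $G=(V,E,w)$ with nonnegative edge weights and by pairs of nodes $(s_i,t_i)$, one for each of $n$ players. In a {\em state} $T=(T_1,\dots,T_n)$, player $i$ uses a simple $s_i$--$t_i$ path $T_i$. The {\em load} $n_a$ of an edge $a$ is the number of players who use it. We write $w(A)$ for the weight of a set of edges $A$, $w(T)$ for the weight of the edges used in $T$, and $\OPT$ for the minimum of $w(T)$. A state of weight at most $2\,\OPT$ can be computed in polynomial time \cite{AKR}.

A {\em subsidy assignment} $b$ has values $b_a\in[0,w_a]$ and cost $\sum_a b_a$. Under $b$, player $i$ pays $\co_i(T;b)=\sum_{a\in T_i}(w_a-b_a)/n_a$. We say that $b$ {\em enforces $T$ as a $\theta$-equilibrium} if $\co_i(T;b)\le\theta\cdot\co_i(T_{-i},Q;b)$ for every player $i$ and every $s_i$--$t_i$ path $Q$. The weight $w(T)$ always includes the subsidized part.

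We denote symmetric difference by $\oplus$. A {\em cycle} is any set of edges in which all degrees are even. If $P$ and $Q$ are $s$--$t$ paths and $C$ is a cycle, then $P\oplus Q$ is a cycle and $P\oplus C$ contains an $s$--$t$ path. A graph is {\em normalized} if all its weights lie in $[1,2]$. Finally, $\HH_m=\sum_{j=1}^m 1/j$.

\section{Completing a network}\label{sec:complete}
In this section, we prove the following statement, which does not involve games.

\begin{theorem}\label{thm:complete}
For every $\eta\in(0,1/2]$, there are a number $M=\eta^{-O(1)}$ and a polynomial-time procedure with the following properties. Given a normalized graph, the procedure maintains two growing, initially empty sets of edges $B$ and $Z$ with $w(Z)\le\eta\, w(B)$. Writing $W=B\cup Z$, it serves any sequence of requests of two kinds, and may enlarge $Z$ while doing so.
\begin{itemize}
\item {\em Insert} an edge: the edge is added to $B$.
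\item {\em Query} a cycle $C$: the answer is a cycle $C'\subseteq W$ with $w\big((C\oplus C')\setminus Z\big)\le M\cdot w(C\setminus W)$.
\end{itemize}
\end{theorem}

For example, if we insert a minimum spanning tree and query its fundamental cycles, the tree becomes an $M$-spanner once $Z$ is contracted.

We view edges as segments. A {\em point} is a node or an interior point of an edge. We use three distances: $|pq|$ is the distance in $G$, $d_W(p,q)$ is the distance in $W$, and $d(p,q)$ is the distance in $W$ when the edges of $Z$ have length zero. The last two can only decrease over time. The unqualified words {\em distance} and {\em within} refer to $|pq|$. A {\em component} is a connected component of $W$. To {\em buy} a path is to add its edges to $Z$.

Let $\alpha=c_0/\eta$ for a sufficiently large absolute constant $c_0$, and let $\beta$ be the power of two in $[\alpha^6,2\alpha^6)$. All constants hidden in $O(\cdot)$ are absolute. The procedure has three rules. After every change, it repeatedly applies the first applicable rule until none applies. We bound the cost of each rule by a small fraction of $w(W)$, where $W$ includes the edges bought by the rules themselves.

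\subsection{Joining components}
A {\em ring} consists of distinct components $K_1,\dots,K_m$ with $m\ge2$, nodes $u_i,v_i\in K_i$, and paths of $G$ from $v_i$ to $u_{i+1}$, where indices are cyclic. Its {\em length} $\ell$ is the total length of these paths. Its {\em surplus} is $S=\sum_i h_i-\max_i h_i$, where $h_i=d_W(u_i,v_i)$.

\medskip\noindent{\bf Rule 1.} If a ring with $m=2$ has $S>\alpha\ell$, buy its paths. While answering queries, we will also apply this rule to certain rings with $m>2$.

\begin{lemma}\label{lem:ring}
Rule 1 buys edges of total weight $O(w(W)/\alpha)$.
\end{lemma}
\begin{proof}
For a connected graph with its own path metric, let $D$ be the largest distance between two nodes, and let $\Pi\ge 2D$ be the largest perimeter of a triple of not necessarily distinct nodes. Put $\mu=D+\Pi$. If graphs are glued in a row at single nodes, the result satisfies
\begin{equation}\label{eq:row}
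D\le\sum_i D_i,\qquad \Pi\le\max_c\Big(\Pi_c+\sum_{i\ne c}2D_i\Big)\le\sum_i\Pi_i ;
\end{equation}
for the second bound, let $c$ index the graph that contains the middle node of the triple. Identifying two nodes of one graph does not increase $\mu$, and a path of length $\ell$ has $\mu=3\ell$. Hence adding an edge $a$ to $W$ increases the sum of $\mu$ over the components by at most $3w_a$.

We claim that gluing graphs cyclically, by identifying $v_i$ with $u_{i+1}$, gives $\mu\le\sum_i\mu_i-S/20$. By (\ref{eq:row}), we may assume that $D>\sum_i D_i-S/20$. Since $D_a\le\sum_i D_i-S$ for every $a$, a diametral pair $p,q$ lies in two different graphs, with indices $a$ and $b$. Let $e_a\le D_a$ be the average of the distances from $p$ to $u_a$ and $v_a$, and define $e_b$ likewise for $q$. Averaging the two routes from $p$ to $q$ gives $D\le e_a+e_b+\frac12\sum_{i\ne a,b}h_i$. Therefore
$$(D_a-e_a)+(D_b-e_b)+\tfrac12\textstyle\sum_{i\ne a,b}h_i<S/20 .$$
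It follows that $h_a,h_b\ge0.9S$, and so $\Pi_a\ge2e_a+h_a\ge2D_a+0.8S$. The same holds for $b$. One of $a,b$ differs from the index $c$ in (\ref{eq:row}), so $\Pi\le\sum_i\Pi_i-0.8S$. This proves the claim.

Apply the claim to the components of a ring together with disjoint copies of its paths, which can only increase the surplus. Then identify the copied nodes with the originals. The sum of $\mu$ changes by at most $3\ell-S/20\le-\alpha\ell/40$. This sum is nonnegative, and all other events increase it by at most $3w(W)$ in total.
\end{proof}

\subsection{Straightening paths}
The second rule ensures that a short walk in $W$ can always make progress in $G$. We maintain a partition of $W$ into {\em bundles}. Each bundle has a {\em size}, which is an upper bound on its $d$-diameter. A new edge $a$ forms a bundle of size $w_a$. A {\em chain} is a sequence of distinct bundles in which consecutive bundles share a designated node, their {\em junction}. For a power of two $\rho\ge2$, a chain is {\em $\rho$-tight} if each of its bundles has size at most $\rho$, the total size lies in $(100\rho,101\rho]$, and any two of its points are within $\rho/\alpha$ of each other.

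\medskip\noindent{\bf Rule 2.} For every two bundles of the same component, choose a chain joining them. If one of these chains has a tight subchain, take a $\rho$-tight subchain of it with $\rho$ minimum. Split this subchain into at most $17$ consecutive groups of total size at most $7\rho$ each. Buy shortest paths from a node of each group to a common node of the subchain. Replace the bundles of the subchain by their union, with size $14\rho$.

\medskip
For bookkeeping, we also attach imaginary pendant segments, called {\em whiskers}. Each merged bundle of size $z$ gets a whisker of length $z/\alpha$ at each of its (at most two) junctions. The new bundle gets a whisker of length $14\rho/\alpha$ at one of its nodes. A whisker has its full length with respect to $|\cdot|$ and length zero with respect to $d$. Whiskers are not edges of $W$.

Each application reduces the sum of the sizes by at least $86\rho$, and new edges contribute $w(W)$ to this sum in total. Hence Rule 2 buys weight at most $w(W)/\alpha$, and the whiskers have total length at most $3w(W)/\alpha$.

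For each {\em level} $r\in\{1,2,4,\dots\}$, we set
$$R=\beta r,\qquad L=2^{-19}R/\alpha,\qquad \sigma=r/1024 .$$
A {\em stick} of level $r$ at a point $p$ is a path from $p$, along $W$ and the whiskers, whose points $q$ all satisfy $d(p,q)\le R/1000$ and $|pq|\le L$, and whose last point satisfies $|pq|=L$.

\begin{lemma}\label{lem:stick}
Suppose that Rule 2 does not apply. Then every point $p$ of a component of $d$-diameter greater than $R$ has a stick of level $r$.
\end{lemma}
\begin{proof}
Let $\rho=2^{-18}R$, so that $\rho/\alpha=2L$. It suffices to find, at $d$-distance at most $201\rho$ from $p$, two points at distance at least $\rho/\alpha$ from each other. One of them is at distance at least $L$ from $p$, and an initial part of a $d$-shortest path to it is a stick.

Some point is at $d$-distance more than $R/2$ from $p$. Scan the chosen chain from the bundle of $p$ to the bundle of that point. If the total size exceeds $100\rho$ before we meet a bundle of size greater than $\rho$, we are done, because the scanned subchain is not $\rho$-tight. Otherwise, a point at $d$-distance at most $100\rho$ from $p$ lies on an edge $a$ whose bundle has size greater than $\rho$.

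Consider the application of Rule 2, with parameter $\rho'$, that first put $a$ in a bundle of size greater than $\rho$. If $\rho'\le2\rho$, the new bundle had size at most $28\rho$, and the ends of its whisker are the required points. If $\rho'\ge4\rho$, scan the merged subchain from the bundle that contained $a$, in a direction in which the total size exceeds $200\rho$. Either the total exceeds $100\rho$ before we meet a bundle of size greater than $\rho$, or we reach the junction with such a bundle. In the first case, the scanned part is not $\rho$-tight, by the minimality of $\rho'$. In the second case, the junction carries a whisker of length greater than $\rho/\alpha$.
\end{proof}

\subsection{Adding shortcuts}
A {\em violation} of level $r$ is a pair of nodes $u,v$ of the same component with $|uv|\le r$ and $d(u,v)>R$. Suppose that there is no violation of level less than $r$. Then two points of one component or its whiskers that are within $\sigma$ have $d$-distance at most $\beta\sigma+\sigma\le R/1000$. Consequently, for $p$ and $q$ in the same component,
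\begin{equation}\label{eq:sep}
\mbox{if sticks of level $r$ at $p$ and $q$ come within $\sigma$ of each other, then $d(p,q)\le R/100$.}
\end{equation}

For each level, we maintain a set of nodes called {\em centers}, each with a fixed stick, and an auxiliary graph on the centers. Whenever a center has degree at least $\sqrt\beta$ and there is no {\em hub} at most two hops away from it, we declare it a hub.

\medskip\noindent{\bf Rule 3.} Take a violation $u,v$ of minimum level $r$. Centers and sticks below are those of level $r$.
\begin{itemize}
\item[(a)] Suppose that one of the two nodes, say $u$, has no center at $d$-distance at most $R/100$. Take a stick at $u$. If it is at distance more than $\sigma$ from the sticks of all centers, make $u$ a center with this stick. Otherwise, it comes within $\sigma$ of the stick of a center $x$, which lies in another component by (\ref{eq:sep}). Buy the part of a shortest path between the two sticks that runs from its first node to its last node. We call this an {\em attachment} to $x$. Afterwards, $d(u,x)\le R/100$.
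\item[(b)] Otherwise, let $x$ and $y$ be centers with $d(u,x),d(v,y)\le R/100$. Buy a shortest $u$--$v$ path of $G$. If $x$ and $y$ both have degree at least $\sqrt\beta$, take a hub at most two hops away from each, and buy a $d$-shortest path between these two hubs. Add the edge $xy$ to the auxiliary graph.
\end{itemize}

Let $N_r$ be the number of centers of level $r$, and let $\Gamma=\sum_r N_rR$.

\begin{lemma}\label{lem:rule3}
Rule 3 buys edges of total weight $O\big((w(W)+\Gamma)/\sqrt\beta\big)$.
\end{lemma}
\begin{proof}
Consider step (b) at level $r$. Adjacent centers have $d$-distance at most $R/50$, so the auxiliary graph is simple. The neighborhoods that the hubs had when they were declared are disjoint, so there are at most $N_r/\sqrt\beta$ hubs. There are $O(\sqrt\beta N_r)$ steps in which $x$ or $y$ has degree less than $\sqrt\beta$, and each costs at most $r$. In any other step, the two hubs have positive $d$-distance before the step, since $d(u,v)>R$, and $d$-distance zero after it. There are thus at most $N_r/\sqrt\beta$ such steps, and each costs at most $r+R/10$. The total over all levels is $O(\Gamma/\sqrt\beta)$.

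For the attachments, we maintain a weighted forest on the nodes of $W$ that has the same components as $W$. At an attachment, we first add an edge $ux$ of length $R/100$. Every new edge of $W$ is added with its own weight, unless it would close a cycle. Distances in the forest are at least the $d$-distances.

Consider the sum of the diameters of the trees. Adding an edge increases it by at most the length of the edge. Both $x$ and every node attached to it were ends of violations of level $r$. So, after its first attachment, $x$ has two branches of depth at least $R$, and its eccentricity is at most $D-R$, where $D$ is the diameter of its tree. A further attachment joins to $x$ a tree of diameter $D'\ge R$ and produces a tree of diameter at most $D+D'-0.99R$. Hence the sum of $R$ over all attachments is $O(w(W)+\Gamma)$. Each attachment costs at most $\sigma\le R/\beta$.
\end{proof}

\subsection{Counting the centers}
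The next lemma is the heart of the argument. We compare the centers with a tree that approximates the final network, so the order of the insertions does not matter.

\begin{lemma}\label{lem:count}
At any time, $\Gamma=O(\alpha\log^2\beta)\cdot w(W)$.
\end{lemma}
\begin{proof}
Let $X$ be a component of the current $W$, together with its whiskers. Let $\tau(z)$ be the infimum of the lengths of connected finite unions of segments, in $G$ with its whiskers, that come within $z$ of every point of $X$. The function $\tau$ is nonincreasing and is at most the length of $X$. Fix a level $r$ that has a center in $X$, and put
$$s=\sigma/2000,\qquad \Delta=\tau(s)-\tau(400L)+L .$$
For such levels, $L$ is at most the length of $X$, and $L/s=O(\beta)$. By telescoping, the sum of $\Delta$ over these levels is $O(\log\beta)$ times the length of $X$. Since $R=O(\alpha L)$, it suffices to prove that $X$ contains $O(\Delta\log\beta/L)$ centers of level $r$.

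Take a connected set of length at most $\tau(s)+L$ that comes within $s$ of every point of $X$. By cutting its cycles open at points, we regard it as a rooted tree $\TT$, with tree distance $t(p,q)\ge|pq|$. For each $y\in X$, fix a point $\pi(y)\in\TT$ within $s$ of $y$. A connected set that comes within $400L$ of every point of $X$ is shorter than $\TT$ by at most $\Delta$.

For $\lambda\in[s,14L]$, the {\em $\lambda$-core} consists of the root and the points that have a descendant at tree distance at least $\lambda$. Every point of $\TT$ is at tree distance at most $\lambda$ from the core. So the part of $\TT$ outside the core has length at most $\Delta$, and the core has $O(\Delta/\lambda)$ leaves. The root, leaves, and branch points of the core are its {\em corners}. They divide it into $O(\Delta/\lambda)$ {\em arcs}. A point $p\in\TT$ is {\em $\lambda$-singular} if it is a corner, or if some $q\in\TT$ has $|pq|\le\lambda$ and $t(p,q)\ge100\lambda$.

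\begin{claim}\label{cl:sing}
The $\lambda$-singular points are covered by $O(\Delta/\lambda)$ tree balls of radius $40\lambda$.
\end{claim}
\begin{proof}
Call a core point $p$ {\em movable} if its tree distance from every corner exceeds $30\lambda$ and some core point $q_p$, of depth at most that of $p$, has $|pq_p|\le8\lambda$ and $t(p,q_p)>30\lambda$. Let $P$ be a maximal set of movable points at pairwise tree distance at least $\lambda$. For $p\in P$, let $I_p$ be the closed interval of length $20\lambda$ that runs from $p$ towards the root.

For each $p$, only $O(1)$ of the intervals $I_{p'}$ meet $I_p\cup\{q_p\}$. So there is a subset of $P$ of size $\Omega(|P|)$ in which this never happens for $p'\ne p$. For each $p$ in the subset, delete the interior of $I_p$ from the core and add a shortest path from $p$ to $q_p$. The result is connected: if we walk towards the root and pass from $p$ to $q_p$ whenever we are blocked, we are blocked at strictly decreasing depths. It also comes within $22\lambda$ of every point of $X$. Each exchange saves $12\lambda$, so $|P|=O(\Delta/\lambda)$.

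Call a core point {\em marked} if it is movable or at tree distance at most $30\lambda$ from a corner. We can extend $P$ to a set $P'$ of $O(\Delta/\lambda)$ core points such that every marked point is at tree distance at most $\lambda$ from $P'$. For $p'\in P'$, let $p^*$ be a core point of minimum depth among those within $4\lambda$ of $p'$.

Now let $|pq|\le\lambda$ and $t(p,q)\ge100\lambda$. The core points nearest to $p$ and $q$ in the tree are within $3\lambda$ of each other and have tree distance at least $98\lambda$. The deeper one is marked, so it is at tree distance at most $\lambda$ from some $p'\in P'$. The other one is within $4\lambda$ of $p'$. It is therefore within $8\lambda$ of $p^*$ and at least as deep, so it is either marked or at tree distance at most $30\lambda$ from $p^*$. The balls around the points $p'$ and $p^*$ form the required cover.
\end{proof}

Choose a maximal set of centers of level $r$ in $X$ at pairwise distance more than $5L$, and call them {\em sites}. In Steps 1--3 we show that there are $O(\Delta\log\beta/L)$ sites.

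\medskip\noindent{\em Step 1: Gates.} Let $\lambda_0=10^{-4}L$. By the choice of $\beta$, we have $\lambda_0>3\alpha r$. For each power of two $\lambda\in[3s,\lambda_0]$ (negative exponents are allowed), enlarge the balls of Claim \ref{cl:sing} to radius $240\lambda$. We call these balls {\em exceptional}. Their radii add up to $O(\Delta\log\beta)$.

Discard each site that has a $\lambda_0$-singular point within $2L$. By Claim \ref{cl:sing}, there are $O(\Delta/L)$ such sites. For a remaining site $u$, let $p$ be the point of the $\lambda_0$-core nearest to $\pi(u)$ in the tree. The arc through $p$ extends for at least $1000\lambda_0$ in both directions. On each side, choose a point of the arc at tree distance between $300\lambda_0$ and $1000\lambda_0$ from $p$ that lies in no exceptional ball and is not a branch point of $\TT$. These points $z_-$ and $z_+$ are the {\em gates} of $u$. If they cannot be chosen, discard $u$. In that case, exceptional balls of total radius $\Omega(L)$ meet this part of the arc, and no ball does so for two sites. So we discard $O(\Delta\log\beta/L)$ sites in all.

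The {\em block} of a remaining site $u$ is the component of $\TT\setminus\{z_-,z_+\}$ that contains $p$. It consists of an interval of the arc and of subtrees of depth at most $\lambda_0$ hanging from it. Hence it lies within $L/9$ of $u$ and contains no $\lambda_0$-singular point.

The {\em trace} of a path in $X$ is obtained by sampling points along it, including its ends, at spacing at most $s$, and applying $\pi$. Consecutive points of a trace are within $3s$. Consider a step of a trace that enters or leaves a block. Its tree path contains a gate and has length $t<100\lambda_0$. If $t\ge600s$, the ends of the step are $\lambda$-singular for the power of two $\lambda\in(t/200,t/100]$, which puts the gate in an exceptional ball. So $t<600s$. Thus, {\em when a trace enters or leaves a block, both sample points of that step are within $\sigma/2$ of the gate it passes.}

\medskip\noindent{\em Step 2: The network has a gap at each block.} Let $u$ be a remaining site, and consider the moment at which it became a center because of a violation $u,v$. In this step, $W$ and $d$ refer to that moment, and $K$ is the component of $u$. Rules 1 and 2 did not apply, and (\ref{eq:sep}) held.

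Since $|\pi(u)\pi(v)|\le\lambda_0$ and $\pi(u)$ is not singular, both $\pi(u)$ and $\pi(v)$ lie in the block. Every $y\in K$ with $\pi(y)$ in the block has a stick. The trace of this stick leaves the block, so the stick passes within $\sigma/2$ of a gate. By (\ref{eq:sep}), the sticks of $u$ and $v$ use different gates, say $z_-$ and $z_+$, respectively. Again by (\ref{eq:sep}), every such $y$ is either {\em negative}, meaning $d(y,u)\le R/100$, or {\em positive}, meaning $d(y,v)\le R/100$. It is negative if it is within $\sigma/2$ of $z_-$, and positive if it is within $\sigma/2$ of $z_+$. Since $d(u,v)>R$, no point has both signs, and consecutive sample points of a path in $K$ cannot have opposite signs. We draw two conclusions.

(A) {\em No trace of a path in $W$ enters the block at one gate and next leaves it at the other.} For a path in $K$, the sign would have to change. A path in another component $K'$ would come within $\sigma$ of the stick of $u$ near $z_-$, and within $\sigma$ of the stick of $v$ near $z_+$. The gates are not singular, so $|z_-z_+|>\lambda_0$. Then $K$ and $K'$ form a ring of length at most $2\sigma$ and surplus at least $\lambda_0-3\sigma>2\alpha\sigma$, and Rule 1 would apply.

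(B) {\em Some trace of a path in $W$ leaves the block at $z_-$ and next enters it at $z_+$.} Indeed, take a path from $u$ to $v$ in $K$. Among the samples whose images lie in the block, consider the first positive one and the one preceding it.

\medskip\noindent{\em Step 3: Counting the gaps.} Suppose that $N\ge1$ sites remain. Removing their blocks splits $\TT$ into $N+1$ {\em pieces}, at pairwise tree distance at least $600\lambda_0$. Call two pieces {\em linked} if they contain points within $3s$ of each other. Such points are $\lambda_0$-singular.

We show, by induction on the time at which $u$ became a center, that the two pieces adjacent to the block of $u$ are joined by a sequence of links. The trace in (B) leads from one of these pieces to the other and avoids the block of $u$. It changes piece either by a single step between linked pieces, or by crossing the block of another site. Since $W$ only grows, (A) shows that this other site became a center before $u$. So the induction hypothesis applies to it.

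All pieces are therefore connected by links, and each contains a $\lambda_0$-singular point. A ball of Claim \ref{cl:sing} meets at most one piece, so $N=O(\Delta/L)$.

\medskip\noindent{\em Step 4: From sites to centers.} Let $\TT'$ be the part of $\TT$ within $7L$ of some site, discarded or not, and let $\lambda=14L$. The points of $\TT$ within $7L$ of one site are either all $\lambda$-singular, or all at tree distance at most $100\lambda$ from one of them. So $O(\Delta\log\beta/L)$ tree balls of radius $100\lambda$ cover $\TT'$. The points that lie outside the $\lambda$-core, or at tree distance at most $200\lambda$ from a corner, have total length $O(\Delta)$. Apart from these, each ball contains length at most $200\lambda$. Hence $\TT'$ has length $O(\Delta\log\beta)$.

On the stick of each center, choose points at distances $0,\sigma,2\sigma,\dots$ from the center. There are at least $L/\sigma$ of them. Sticks of different centers are more than $\sigma$ apart, so the open balls of radius $\sigma/2$ around all chosen points are disjoint. The tree $\TT$ comes within $s$ of each chosen point and is not contained in its ball, so it has length at least $\sigma/4$ in the ball. Every center is within $5L$ of a site, so this length belongs to $\TT'$. Each center thus accounts for length $L/4$ in $\TT'$, and there are $O(\Delta\log\beta/L)$ centers.
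\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Lemmas \ref{lem:ring}, \ref{lem:rule3}, and \ref{lem:count} and the bound for Rule 2,
$$w(Z)=O\Big(\frac1\alpha+\frac{\alpha\log^2\beta}{\sqrt\beta}\Big)\,w(W)\le\frac\eta2\,\big(w(B)+w(Z)\big)$$
when $c_0$ is large. Hence $w(Z)\le\eta\,w(B)$. Each application of a rule merges components, merges bundles, creates a center, or enlarges $Z$. So there are polynomially many applications, and each takes polynomial time.

Consider a query $C$. After contracting the components, $C\setminus W$ decomposes into edge-disjoint simple circuits. A circuit that passes through at least two components defines a ring. If one of these rings has $S>\alpha\ell$, we apply Rule 1 to it, run the rules, and start the query again.

Otherwise, consider a circuit of length $\ell$ through $m\ge1$ components, indexed so that $h_1$ is largest. Then $\sum_{i\ge2}h_i\le\alpha\ell$, and so $|u_1v_1|\le(1+\alpha)\ell$. There are no violations, so $d(u_1,v_1)\le2\beta(1+\alpha)\ell$. Let $J$ be the symmetric difference of $d$-shortest $u_i$--$v_i$ paths, over all $i$ and all circuits. Then $(C\setminus W)\cup J$ is a cycle, and its weight outside $Z$ is at most $4\alpha\beta\, w(C\setminus W)$. We answer $C'=(C\cap W)\oplus J$. The theorem follows with $M=4\alpha\beta$.
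\end{proof}

\section{Bounds on the cost of subsidized equilibria}\label{sec:main}
We now present our main result.

\begin{theorem}\label{thm:main}
Given an undirected network design game and $\epsilon,\delta\in(0,1/10]$, one can compute a state $T$ with
$$w(T)=O\Big(\log\frac1\epsilon+\log\log\frac1\delta\Big)\cdot\OPT$$
and a subsidy assignment of cost at most $\epsilon\cdot\OPT$ that enforces $T$ as a $(1+\delta)$-equilibrium. The algorithm is deterministic, and its running time is polynomial in the input size, $1/\epsilon$, and $1/\delta$.
\end{theorem}

Let $F$ be a state of weight $\omega\le2\,\OPT$; we may assume that $\omega>0$. We will obtain subsidies of cost $10\epsilon\omega$ and a $(1+7\delta)$-equilibrium. The theorem then follows by rescaling $\epsilon$ and $\delta$.

We first normalize the graph. We delete the edges heavier than $2\omega$. In the final state, no player pays more than $2\omega$, because her path in $F$ is available, so nobody gains by using a deleted edge. We fully subsidize and contract the edges lighter than $\epsilon\omega/|E|$. This adds at most $\epsilon\omega$ to the subsidies and to the weight. Finally, we take $\epsilon\omega/|E|$ as the unit of weight, and we subdivide the remaining edges into parts of weight in $[1,2]$. The parts of an edge always have equal loads, so the game is unchanged. The new graph has $O(|E|^2/\epsilon)$ edges.

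Set $\eta=\epsilon^2/4$, let $M$ be given by Theorem \ref{thm:complete}, and let $g=\lceil2+2\ln(2M/\delta^2)\rceil$. For $x\ge0$, we use the truncated Rosenthal potential
$$\Phi_x(T)=\sum_a w_a\min\{\HH_{n_a},x\}.$$
The algorithm works in phases. Each phase has a threshold $x$ and ends in an approximate equilibrium. If this equilibrium needs too many subsidies, we change the threshold.

\subsection{A phase}
A phase starts from a state $T$ and a positive multiple $x$ of $g$. Let $k$ be the least integer with $\HH_k\ge x$, and let $k'=2Mk/\delta^2$. We run a new copy of the procedure of Theorem \ref{thm:complete} and insert all edges of load at least $k$. Edges not in $W$ are called {\em outside} edges. Whenever the load of an outside edge becomes at least $k$, we insert it too.

The players will pay only a fraction $f(m)=\min\{1,(m+1/\delta)/k'\}$ of an edge of $W\setminus Z$ that has load $m$. For $m\ge1$, we have
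\begin{equation}\label{eq:f}
f(m+1)\le(1+\delta)f(m),\qquad \frac{f(m)}m\le\frac{\delta}{Mk},\qquad f(m)<1\ \Rightarrow\ \HH_m\le x+\frac g2 .
\end{equation}
The last property holds because $\HH_m\le\HH_k+\ln(k'/k)$ for $m\le k'$, and $\HH_k\le x+1$.

Suppose that $m-1$ players other than $i$ use edge $a$. The {\em virtual price} of $a$ for player $i$ is $0$ if $a\in Z$, it is $w_af(m)/m$ if $a\in W\setminus Z$, and it is $w_a/m$ if $a$ is outside. Let $\vc_i(Q)$ be the total virtual price of a path $Q$, and let $\out_i(Q)$ be the part due to outside edges. We measure progress by
$$\Lambda=x\cdot w(B)+\sum_{a\notin W}w_a\min\{\HH_{n_a},x\}.$$
We perform the following moves as long as possible. Here $P_i$ is the current path of player $i$.
\begin{enumerate}
\item A player $i$ switches to a path $Q$ with $(1+\delta)\out_i(Q)<\out_i(P_i)$.
\item A player $i$ switches to a path $Q\subseteq P_i\cup W$ with $(1+\delta)\vc_i(Q)<\vc_i(P_i)$.
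\item All players switch to one of the candidate states of Section \ref{sec:group}, if this lowers $\Lambda$ by at least $\omega$.
\end{enumerate}
When no move is possible, we find for each player $i$ a path $Q_i$ that minimizes $\vc_i$, and we query $P_i\oplus Q_i$. If these queries enlarge $Z$, we resume the moves. Otherwise, the phase ends.

\begin{lemma}\label{lem:phase}
The phase ends after polynomially many moves, and $\Lambda\le\Phi_x(T)$ throughout. Let $T'$ be the final state, and let $y$ be the weight of the edges $a\in B$ with $\HH_{n_a}\le x+g/2$ in $T'$. Then subsidies of cost at most $w(Z)+y$ enforce $T'$ as a $(1+7\delta)$-equilibrium, and
\begin{equation}\label{eq:avg}
\tfrac12\big(\Phi_{x-g}(T')+\Phi_{x+g}(T')\big)\le(1+\eta)\Phi_x(T)-gy/4 .
\end{equation}
\end{lemma}
\begin{proof}
Initially, $\Lambda\le\Phi_x(T)$. Insertions, enlargements of $Z$, and moves of type 2 do not increase $\Lambda$. A move of type 1 lowers it by at least $\out_i(P_i)-\out_i(Q)\ge\delta/(2n)$. So there are polynomially many events other than moves of type 2. Between two such events, each move of type 2 lowers the Rosenthal potential of the virtual prices, which is at most $\HH_n w(E)$, by at least $\delta/2$ times the least positive price. This price is at least $\min\{1/n,1/k'\}$ if $k\le n$. If $k>n$, then $W$ is empty and the price is at least $1/n$. This proves the first statement.

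Fix a player at the end of the phase, and drop the index $i$. Let $C=P\oplus Q$ be her last query and $C'$ its answer. No move of type 1 is possible, so $\out(P)\le(1+\delta)\out(Q)$. Every outside edge $a$ has price at least $w_a/k$, so
$$w(C\setminus W)\le k\big(\out(P)+\out(Q)\big)\le3k\cdot\out(Q).$$
The set $P\oplus C'=Q\oplus(C\oplus C')$ contains a path $P'$ between her terminals. The outside edges of $P'$ belong to $P$, and its other edges belong to $Q$ or to $C\oplus C'$. By Theorem \ref{thm:complete} and (\ref{eq:f}),
$$\vc(P')\le\out(P)+\big(\vc(Q)-\out(Q)\big)+\frac{\delta}{Mk}\cdot M\cdot3k\cdot\out(Q)\le(1+4\delta)\vc(Q).$$
No move of type 2 is possible, so $\vc(P)\le(1+\delta)(1+4\delta)\vc(Q)$.

Now subsidize $Z$ fully, and set $b_a=(1-f(n_a))w_a$ on the used edges of $W\setminus Z$. By (\ref{eq:f}), this costs at most $w(Z)+y$. Each player pays exactly $\vc(P)$. A player who joins a used edge of $W\setminus Z$ pays $w_af(n_a)/(n_a+1)$, which is at least the virtual price divided by $1+\delta$. On every other edge, she pays at least the virtual price. So any deviation costs at least $\vc(Q)/(1+\delta)$. The equilibrium statement follows, since $(1+\delta)^2(1+4\delta)\le1+7\delta$.

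Finally, an edge with $h=\HH_{n_a}$ contributes $\frac12(\min\{h,x-g\}+\min\{h,x+g\})$ per unit of weight to the left side of (\ref{eq:avg}). By concavity, this is at most $\min\{h,x\}$. If $h\le x+g/2$, it is also at most $x-g/4$. So the left side is at most $\Lambda+x\,w(Z)-gy/4$, and $x\,w(Z)\le\eta x\,w(B)\le\eta\Lambda$.
\end{proof}

\subsection{Choosing the threshold}
For a state $T$ and an integer $j\ge0$, define
$$\Psi(T,j)=\Phi_{jg}(T)-g\omega\,\psi(j),\qquad\mbox{where }\psi(j)=2j-\epsilon j^2/2\le2/\epsilon .$$
We maintain a pair $(T,j)$ with $\Psi(T,j)<0$. The pair $(F,1)$ qualifies, since $\Phi_g(F)\le g\omega$. For any such pair, $1\le j<4/\epsilon$. Moreover, throughout a phase started from $T$ with $x=jg$,
\begin{equation}\label{eq:inv}
\Lambda\le\Phi_x(T)\le2g\omega/\epsilon,\qquad w(B)\le\Phi_x(T)/x\le2\omega,\qquad w(Z)\le\epsilon\omega .
\end{equation}
If the phase ends with $y\le8\epsilon\omega$, we stop and output its state and subsidies. Including the contracted edges, the subsidies cost at most $10\epsilon\omega$.

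Otherwise, we use (\ref{eq:avg}), the bound $\eta\Phi_x(T)\le\epsilon g\omega/2$, and the identity $\frac12(\psi(j-1)+\psi(j+1))=\psi(j)-\epsilon/2$. They give
$$\tfrac12\big(\Psi(T',j-1)+\Psi(T',j+1)\big)\le\Psi(T,j)+\epsilon g\omega-gy/4\le\Psi(T,j)-\epsilon g\omega .$$
We continue with the one of the pairs $(T',j\pm1)$ that has the smaller value of $\Psi$. Since $\Psi\ge-2g\omega/\epsilon$, there are $O(1/\epsilon^2)$ phases.

Let $K=4g/\epsilon$. By (\ref{eq:inv}), the edges of $F$, $W$, and the current state always have total weight at most $K\omega$. Also, $x\le K$. This already bounds the weight of the output independently of $n$. The moves of type 3 improve the bound to $O(\omega\log K)$.

\subsection{Rerouting the edges of small load}\label{sec:group}
Here we compare the current state with simultaneous reroutings at a sequence of load thresholds, as in \cite{M26}. We obtain the reroutings from Theorem \ref{thm:complete}, which avoids any loss that depends on $n$. Let $M_K$ and $c$ be the values of $M$ for $\eta=1/K$ and $\eta=1/2$, respectively, and let $\gamma=\lceil KM_K\rceil=K^{O(1)}$. There is one candidate state for each threshold $\kappa=\gamma^t$, where $t$ ranges from $1$ up to the first value with $\kappa\ge n$.

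Let $Y$ consist of $F$, $W$, and the edges of load greater than $\kappa$. The cycles $C_i^0=P_i\oplus F_i$ satisfy $\sum_i w(C_i^0\setminus Y)\le\kappa K\omega$. Run a separate copy of the procedure with $\eta=1/K$, insert $Y$, and query every $C_i^0$. Let $Z_1$ be the set it buys, and let $C_i^1$ be the symmetric difference of $C_i^0$ and its answer. For $j\ge1$, obtain $Z_{j+1}$ and $C_i^{j+1}$ in the same way, by running a new copy with $\eta=1/2$, inserting $Z_j$, and querying every $C_i^j$. These sets are not subsidized. We have $w(Z_j)\le2^{1-j}\omega$, so $Z_j$ is empty after logarithmically many stages. Let $C_i^*$ be the final cycles.

Put $U_j=\bigcup_{l\ge j}Z_l$ for $j\ge1$, and $U_0=F\cup U_1$. For $j\ge0$, the {\em layer} $U_j\setminus U_{j+1}$ has weight at most $2^{1-j}\omega$. The cycles $C_i^*$ and $C_i^{j+1}$ agree outside $U_{j+1}$, so
\begin{equation}\label{eq:vol}
\sum_i w(C_i^*\setminus U_{j+1})\le c^j\gamma\kappa\omega .
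\end{equation}
The set $P_i\oplus C_i^*$ is the symmetric difference of $F_i$ and the answers, so it lies in $Y\cup U_1$. In the candidate state, player $i$ uses an $s_i$--$t_i$ path contained in this set. Every edge that is new to her belongs to $C_i^*$.

\begin{lemma}\label{lem:weight}
When no move of type 3 is possible, the used outside edges have weight $O(\omega\log K)$.
\end{lemma}
\begin{proof}
All edges in this proof are outside edges. Let $A_t$ be the weight of those with load in $(\gamma^t,\gamma^{t+1}]$. Consider the candidate for $\kappa=\gamma^t$, and let $\nu_a$ be the number of new users of $a$. To bound the change of $\Lambda$, we first remove the terms $w_a\HH_{n_a}$ of the edges with $n_a\le\kappa$, and then bound what has to be added. We use the inequality $\ln(1+u)\le\ln z+u/z$ for $z\ge1$.

An edge of layer $j$ adds, per unit of weight, at most
$$\HH_{\kappa+\nu_a}\le1+\ln\kappa+\ln z_j+\frac{\nu_a}{\kappa z_j},\qquad\mbox{where } z_j=(2c)^j\gamma .$$
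By (\ref{eq:vol}), all layers together add $O(t\omega\ln\gamma)$. Now consider an edge that is not in $U_0$. If $n_a\le\kappa$, it is unused in the candidate. Otherwise, it adds at most $\ln(1+\nu_a/n_a)$ per unit of weight. This is at most $\ln\gamma+\nu_a/(\gamma\kappa)$ if $n_a\le\gamma\kappa$, and at most $\nu_a/(\gamma\kappa)$ if $n_a>\gamma\kappa$. By (\ref{eq:vol}) with $j=0$, these edges add at most $A_t\ln\gamma+\omega$.

The candidate does not lower $\Lambda$ by $\omega$. Hence, for an absolute constant $c_1$,
\begin{equation}\label{eq:band}
\sum_{a:\,n_a\le\gamma^t}w_a\HH_{n_a}\le(c_1t\omega+A_t)\ln\gamma .
\end{equation}
This extends to all $t\ge1$, since the left side is constant and $A_t=0$ once $\gamma^t\ge n$.

Let $S_t=\sum_{1\le l<t}lA_l$. Since $\HH_m\ge\ln m$, inequality (\ref{eq:band}) gives $S_t\le c_1t\omega+A_t$. Suppose that $S_t>2c_1t\omega$ for some $t\ge2$. Then $A_t>c_1t\omega$, and so $S_{t+1}=S_t+tA_t>2c_1(t+1)\omega$. By induction, $A_l>0$ for all $l\ge t$, which is impossible. Thus $S_t\le2c_1t\omega$ for all $t$, and $\sum_{t/2\le l<t}A_l\le4c_1\omega$. Outside edges have $\HH_{n_a}<x\le K$, so $A_l=0$ for $l\ge K$. It follows that $\sum_{l\ge1}A_l=O(\omega\log K)$. Finally, $A_1=O(\omega)$, so (\ref{eq:band}) with $t=1$ bounds the weight of the used edges of load at most $\gamma$ by $O(\omega\log\gamma)$.
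\end{proof}

Since $w(W)\le3\omega$ and $\log K=O(\log\frac1\epsilon+\log\log\frac1\delta)$, the proof of Theorem \ref{thm:main} is complete.

\section{Near-optimal designs}\label{sec:near}
If the players tolerate a larger constant factor, the designer can stay close to the cost of any design she likes.

\begin{theorem}\label{thm:near}
Given a state $F$ of an undirected network design game and $\epsilon\in(0,1/2]$, one can compute, in time polynomial in the input size and $1/\epsilon$, subsidies of cost at most $\epsilon\, w(F)$ that enforce a state of weight at most $(1+\epsilon)w(F)$ as an $\epsilon^{-O(1)}$-equilibrium.
\end{theorem}
\begin{proof}
Normalize the graph as in Section \ref{sec:main}, with $\epsilon/2$ in place of $\epsilon$. Insert $F$ into the procedure with $\eta=\epsilon/2$, and keep $Z$ fully subsidized. Starting from $F$, let players move within $W$ as long as one of them can reduce her cost by a factor of more than two. Then query $P_i\oplus Q_i$ for each player $i$, where $Q_i$ is her best response in the whole graph, and resume the moves if $Z$ grows. As in Lemma \ref{lem:phase}, this takes polynomial time.

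At the end, let $C'$ be the answer for player $i$. The set $P_i\oplus C'\subseteq W$ contains a path that costs her at most her cost on $Q_i\cap W$ plus $M\cdot w(Q_i\setminus W)$. The edges outside $W$ are unused, so this is at most $M$ times her cost on $Q_i$. Hence the state is a $2M$-equilibrium.
\end{proof}

The next statement shows that the $1/e$ bound of \cite{ACFK} does not extend to arbitrary pairs, and that Theorem \ref{thm:main} needs undirected graphs. Its second part uses the standard example of \cite{ADK}.

\begin{theorem}
For every $n\ge3$, there is an undirected game with $n$ players in which enforcing an optimal state as a $2$-equilibrium requires subsidies of cost $(1-O(1/n))\OPT$. There is also a directed game with $n$ players in which every $2$-equilibrium enforced by subsidies of cost at most $\OPT/2$ has weight $\Omega(\log n)\cdot\OPT$.
\end{theorem}
\begin{proof}
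Take a circuit of $n$ unit edges, with one player for each pair of adjacent nodes. An optimal state omits one edge. The player of that edge uses the other $n-1$ edges, each of which has load two. Subsidies of cost $z$ must satisfy $(n-1-z)/2\le2$, so $z\ge n-5$.

For the second game, player $i$ chooses between a private edge of weight $1/(5i)$ and a common edge of weight $1$, so $\OPT\le1$. If the common edge is used, its user with the largest index $i$ pays at least $1/(2i)>2/(5i)$. So all players use their private edges, whose total weight is $\HH_n/5$.
\end{proof}

\section{Open problems}\label{sec:open}
The main question left open is whether Theorem \ref{thm:main} holds for exact equilibria, with a constant that depends only on $\epsilon$. We use the slack $\delta$ twice: to phase out the subsidies as the load grows, and to keep small price changes on crowded edges from disturbing the other edges. One may instead keep the slack and drop the subsidies. Does every undirected game have an $O(1)$-equilibrium of weight $O(\OPT)$?

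We have not tried to optimize the constants, which are large. It would be interesting to determine the best stretch in Theorem \ref{thm:complete} as a function of $\eta$, and the best dependence on $\epsilon$ in Theorem \ref{thm:main}. Since Theorem \ref{thm:complete} makes no reference to the cost sharing rule, it may also be useful for weighted players and for deviations by coalitions.

\end{document}
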